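\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ob}{\mathbf{0}}
\newcommand{\mv}{\mathbf{m}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Rmac}{\mathscr{R}_{\mathrm{MAC}}}
\newcommand{\vf}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}

\begin{document}

\title{Homologous Codes for Multiple Access Channels:\\ A Short Proof Without Shaping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sen and Kim showed that random nested coset codes with a common generator matrix, known as homologous codes, achieve the same rates over a multiple access channel as independent random codes. This paper gives a short, self-contained proof of their theorem for any number of senders. Each code symbol is read as a pair $(a,b)$ over a subfield and is replaced by $a^2+b$ before it is mapped to a channel input. Under this channel transformation, the dithers make competing codewords independent of the transmitted ones at most positions, and the error analysis reduces to the law of large numbers and Markov's inequality. No shaping is used, which answers a question left open by Sen and Kim. The argument also covers multiple receivers and Gaussian channels.
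\end{abstract}

\section{Introduction}

The classical coding theorem for the multiple access channel (MAC) is proved by giving the senders independently drawn codebooks \cite{EGK}. Other network problems reward the opposite choice. In the source coding problem of K\"orner and Marton \cite{KM} and in the compute--forward scheme of Nazer and Gastpar \cite{NG}, the gain comes from a linear structure that all users share. One would like to know whether such sharing costs any rate when the receiver simply wants all the messages.

Nested coset codes, developed by Miyake \cite{Miyake} and by Padakandla and Pradhan \cite{PP}, are a convenient setting for this question. Lim, Feng, Pastore, Nazer, and Gastpar \cite{Lim16,Lim19} analyzed such codes with a common generator matrix; see \cite{SLK,Pastore} for outer bounds and for continuous inputs. The obstacle they identified is that the message errors of different senders can be linearly dependent, which adds rate constraints to the classical ones. Sen and Kim \cite{SK}, who named these codes \emph{homologous}, proved that the added constraints can always be made inactive. They combined \emph{shaping}, in which a typical codeword is selected from a coset, with \emph{channel transformation}, in which field symbols are mapped to channel inputs. They left open whether channel transformation suffices on its own \cite[Remark~2 and Sec.~VII]{SK}.

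Their proof, the only one known to us, has several layers. It rests on the covering, Markov, and packing lemmas for nested coset codes in \cite{Lim16}. For a general number of senders it also invokes the simultaneous decoding theorem of Lim et al.\ (see \cite[Corollary~2]{Lim19}), which sorts the error events by their linear dependencies and yields an intersection of unions of rate regions indexed by matrices. A basis exchange lemma and a tower of subfields are then used to reduce this region to the classical one.

This paper proves the theorem of Sen and Kim \cite[Theorems~1 and~2]{SK} without any of these tools. Once the generator matrix is fixed, the codebooks of different senders are already independent, because their dithers are. What is missing is independence between two codewords of the \emph{same} sender, which differ by a fixed vector. A quadratic symbol map supplies this independence at all but a small fraction of positions. Linear dependencies among the senders therefore never have to be examined, and shaping can be dropped.

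The ingredients are classical. The use of dithered coset codes and a symbol map to obtain pairwise independent codewords is due to Gallager \cite[Sec.~6.2]{Gallager}. The property of $a^2$ that we need is that it is a planar function in the sense of Dembowski and Ostrom \cite{DO}, and Lemma~\ref{lem:pair} restates this property as strongly universal hashing \cite{WC}. The decoder is the usual threshold decoder \cite{Han}. Closest in spirit is the work of Yang, Chen, and Qiu \cite{YCQ}, who showed that approximate pairwise independence suffices for the MAC and obtained it from linear codes and independent random interleavers. Interleaving, however, gives each sender a different generator matrix. Liu and Effros \cite{LE} used a common low-density parity-check code with independent dithers and a symbol map, and bounded its error probability for symmetric MACs at equal rates. Our contribution is to place the planar function inside the channel transformation, so that the existing dither serves as the hash key and the generator matrix remains common.

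Section~\ref{sec:codes} recalls the code ensemble, and Section~\ref{sec:example} shows the idea on an adder channel. Section~\ref{sec:main} contains the entire proof of the main theorem. Sections~\ref{sec:receivers} and~\ref{sec:gauss} carry it over to multiple receivers and to Gaussian channels, and Section~\ref{sec:conc} discusses the scope of the method.

Logarithms are to base $2$, and $[1:k]=\{1,\ldots,k\}$. Boldface letters denote tuples indexed by the senders, as in $\xv=(x_1,\ldots,x_k)$. For $\Sc\subseteq[1:k]$, we write $x_\Sc=(x_j:j\in\Sc)$, $\Sc^c=[1:k]\setminus\Sc$, and $R_\Sc=\sum_{j\in\Sc}R_j$.

\section{Homologous Codes}
\label{sec:codes}

Consider a $k$-sender discrete memoryless (DM) MAC $p(y|\xv)$ with input alphabets $\Xc_1,\ldots,\Xc_k$. A \emph{random homologous code} \cite{SK} of length $n$ over $\F_q$ is built from one generator matrix $G$ and $k$ dithers $D_1^n,\ldots,D_k^n$, all of whose entries are independent and uniform on $\F_q$. Sender $j$ has a uniform message $m_j\in\F_q^{\kappa_j}$, where $\kappa_j=\lceil nR_j/\log q\rceil$. It appends a shaping index $l_j(m_j)\in\F_q^{\hat\kappa_j}$, pads with zeros to a length common to all senders, multiplies by $G$, and adds $D_j^n$. The shaping index is chosen to make the result typical if possible. Finally, a fixed map $\vf_j:\F_q\to\Xc_j$, the channel transformation, is applied to each symbol.

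We need only the case $\hat\kappa_1=\cdots=\hat\kappa_k=0$ of \emph{no shaping}, which is the ensemble of \cite[Sec.~IV-B]{SK}. If $g_i$ denotes column $i$ of $G$, the input of sender $j$ at position $i$ is then
\begin{equation}
\label{eq:code}
X_{ji}(m_j)=\vf_j\bigl([m_j\;\;\Ob]\,g_i+D_{ji}\bigr).
\end{equation}
We write $\Xv_i(\mv)$ for the tuple of these $k$ inputs.

A rate tuple is \emph{achievable by random homologous codes} if, for a field and maps that do not depend on $n$, the probability of decoding error averaged over the messages and the ensemble tends to zero as $n\to\infty$. Given independent inputs with pmfs $p(x_1),\ldots,p(x_k)$, let $\Rmac(\Xv)$ be the set of nonnegative rate tuples such that
\begin{equation}
\label{eq:region}
R_\Sc<I_\Sc:=I(X_\Sc;Y|X_{\Sc^c})\quad\text{for every nonempty }\Sc\subseteq[1:k].
\end{equation}
Time sharing among these regions and taking the closure gives the capacity region \cite{EGK}.

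\section{A Motivating Example}
\label{sec:example}

Let $r$ be a power of $3$ and let $q=r^2$. Here and in the sequel, we fix a basis of $\F_q$ over $\F_r$ and write the elements of $\F_q$ as pairs $(a,b)\in\F_r^2$, which add coordinatewise.

\begin{example}[Ternary adder MAC]
Let $Y=X_1+X_2$ over $\F_3$, and let both senders use the same rate and the same map $\vf$. Compare the messages $(m_1,m_2)$ with $(m_1+\Delta,m_2-\Delta)$, where $\Delta\neq\Ob$. At any one position, the code symbols $(a_1,b_1)$ and $(a_2,b_2)$ are shifted by $t$ and $-t$, where $t=(\alpha,\beta)$ is uniform and independent of them. If $\vf$ is additive, the shifts cancel in the channel and the two message pairs can never be distinguished.

Now take $\vf(a,b)=f(a^2+b)$, where $f:\F_r\to\F_3$ is additive and onto. The output changes by $f(2\alpha(a_1-a_2+\alpha))$, which is uniform on $\F_3$ whenever $\alpha\neq0$. The two message pairs thus give the same output symbol with probability $1/3+2/(3r)$. For large $r$, this is close to the value $1/3$ for independent random codes.
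\end{example}

\section{Achievable Rate Region of Random Homologous Codes}
\label{sec:main}

We first state the property of $a^2+b$ behind the example, and then prove the theorem for all $k$ at once.

\subsection{Channel Transformation}

Call the input pmfs \emph{triadic} if all their values are multiples of $1/r$ for some power $r$ of $3$, and hence for every larger power. For such $r$, choose $f_j:\F_r\to\Xc_j$ that takes each value $x_j$ exactly $r\,p(x_j)$ times. On $\F_q$, $q=r^2$, define
\begin{equation}
\label{eq:map}
Q(a,b)=a^2+b,\qquad \vf_j(u)=f_j(Q(u)).
\end{equation}
Call a shift $t=(\alpha,\beta)\in\F_q$ \emph{good} if $\alpha\neq0$.

\begin{lemma}
\label{lem:pair}
If $U$ is uniform on $\F_q$ and $t$ is good, then $\vf_j(U)$ and $\vf_j(U+t)$ are independent, each with pmf $p(x_j)$.
\end{lemma}

\begin{IEEEproof}
For $u=(a,b)$,
\[
Q(u+t)-Q(u)=2\alpha a+\alpha^2+\beta.
\]
Since $2\alpha\neq0$, the pair $(Q(u),Q(u+t))$ determines $a$, and then $b=Q(u)-a^2$. Hence $u\mapsto(Q(u),Q(u+t))$ is a bijection from $\F_q$ to $\F_r^2$, so $Q(U)$ and $Q(U+t)$ are independent and uniform. Now apply $f_j$ to both.
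\end{IEEEproof}

\subsection{Achievability}

The following is \cite[Theorems~1 and~2]{SK}, strengthened by its last sentence.

\begin{theorem}
\label{thm:main}
For any $k$-sender DM-MAC and any input pmfs $p(x_1),\ldots,p(x_k)$, every rate tuple in $\Rmac(\Xv)$ is achievable by random homologous codes over some finite field. Moreover, no shaping is needed.
\end{theorem}

\begin{IEEEproof}
The inequalities \eqref{eq:region} are strict and $I_\Sc$ is continuous in the input pmfs, so we may assume that the pmfs are triadic. Discard input letters of probability zero and let $\mu=\min_{\xv}p(x_1)\cdots p(x_k)>0$. Fix $\e>0$ such that $R_\Sc+2\e<I_\Sc$ for every nonempty $\Sc$. We use the code \eqref{eq:code} with the maps \eqref{eq:map}, taking $r$ so large that
\[
\delta:=\log\Bigl(1+\frac{k}{\mu r}\Bigr)\le\e.
\]

\emph{Decoding.} Let $\lambda_\Sc(\xv,y)=p(y|\xv)/p(y|x_{\Sc^c})$, with $0/0=0$. Since $p(y|x_{\Sc^c})=\sum_{x_\Sc}p(x_\Sc)p(y|\xv)$, we have
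\begin{equation}
\label{eq:ratio}
\sum_{x_\Sc}p(x_\Sc)\lambda_\Sc(\xv,y)\le1,\qquad\text{and hence}\qquad\lambda_\Sc(\xv,y)\le\frac1\mu.
\end{equation}
Say that a message tuple $\mv$ \emph{passes} if
\[
\prod_{i=1}^n\lambda_\Sc(\Xv_i(\mv),Y_i)\ge2^{n(I_\Sc-\e)}\quad\text{for every nonempty }\Sc.
\]
The decoder outputs the tuple that passes if there is exactly one, and otherwise declares an error.

\emph{The transmitted tuple.} Fix the transmitted tuple $\mv$. Position $i$ involves only $g_i$, the dither symbols $D_{1i},\ldots,D_{ki}$, and the $i$th channel use, so the positions are independent and identically distributed. We examine one position and drop the index $i$. Given $g$, the symbols $U_j=[m_j\;\;\Ob]\,g+D_j$ are independent and uniform, because the dithers are. The inputs $X_j=\vf_j(U_j)$ are therefore independent with pmfs $p(x_j)$, and $\E[\log\lambda_\Sc(\Xv,Y)]=I_\Sc$. By the law of large numbers, $\mv$ passes with probability tending to one.

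\emph{A competing tuple.} Let $\mv'$ differ from $\mv$ exactly on the nonempty set $\Sc$. Its inputs at our position are
\[
X_j'=\vf_j(U_j+t_j),\qquad t_j=[m_j'-m_j\;\;\Ob]\,g.
\]
For $j\notin\Sc$, we have $X_j'=X_j$. For $j\in\Sc$, the shift $t_j$ is a nonzero linear form in $g$, so it is uniform on $\F_q$ and fails to be good with probability $1/r$. By the union bound, all $t_j$, $j\in\Sc$, are good except with probability at most $k/r$, regardless of how they depend on one another.

Condition on any $g$ for which they are all good. The pairs $(X_j,X_j')$ are independent across $j$, since the $U_j$ are, and Lemma~\ref{lem:pair} applies to each pair with $j\in\Sc$. As $Y$ is generated from $\Xv$ alone, $X_\Sc'$ has pmf $p(x_\Sc)$ and is independent of $(X_{\Sc^c},Y)$. The first bound in \eqref{eq:ratio} then gives $\E[\lambda_\Sc(\Xv',Y)\mid g]\le1$. Using the second bound for all other $g$, we obtain
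\[
\E[\lambda_\Sc(\Xv',Y)]\le1+\frac kr\cdot\frac1\mu=2^\delta.
\]
By the independence of the positions and Markov's inequality,
\begin{equation}
\label{eq:pass}
\Prob\{\mv'\text{ passes}\}\le2^{-n(I_\Sc-\e-\delta)}.
\end{equation}
At most $q^k2^{nR_\Sc}$ tuples differ from $\mv$ exactly on $\Sc$. Since $\delta\le\e$, the probability that some competing tuple passes is at most
\[
q^k\sum_{\Sc\neq\emptyset}2^{-n(I_\Sc-R_\Sc-2\e)},
\]
which tends to zero. Neither estimate depends on $\mv$, so the average probability of error tends to zero.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:main} settles the question in \cite[Remark~2]{SK}. For example, on the binary erasure MAC, the inner bound for channel transformation in \cite[Corollary~1]{SK} stops at the symmetric rate $2/3$, whereas the maps \eqref{eq:map} approach the symmetric capacity $3/4$. That inner bound depends on $\vf_j$ only through the pmf it induces, so it cannot distinguish a quadratic map from an additive one.
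\end{remark}

\begin{remark}[Choice of the field]
\label{rem:field}
Any odd prime can replace $3$. In characteristic $2$, take $q=r^3$ and $Q(a,b,c)=ab+c$, and again call $t=(\alpha,\beta,\gamma)$ good if $\alpha\neq0$. Then $Q(u+t)-Q(u)=\alpha b+\beta a+\alpha\beta+\gamma$, so for each $a$ the pair $(Q(u),Q(u+t))$ determines $(b,c)$. Lemma~\ref{lem:pair} follows, and the rest is unchanged. Also, our field depends on the rate tuple, as the theorem allows. For pmfs with a common prime power denominator, the construction in \cite{SK} uses one field for all of $\Rmac(\Xv)$. The Appendix shows that ours can too.
\end{remark}

\section{Extension to Multiple Receivers}
\label{sec:receivers}

Suppose that each of finitely many receivers, with outputs $Y^{(1)},\ldots,Y^{(L)}$, wants all $k$ messages. Let $\Rmac^{(\ell)}(\Xv)$ be the region \eqref{eq:region} for $Y^{(\ell)}$. The next statement contains \cite[Proposition~6]{SK}.

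\begin{proposition}
For any input pmfs, every rate tuple in $\bigcap_{\ell=1}^L\Rmac^{(\ell)}(\Xv)$ is achievable by random homologous codes without shaping.
\end{proposition}

\begin{IEEEproof}
There are still only finitely many strict inequalities, so in the proof of Theorem~\ref{thm:main} one choice of triadic pmfs, $\e$, and $r$ serves every receiver. These choices determine the encoders. Each receiver runs its own decoder, and the sum of the $L$ error probabilities tends to zero.
\end{IEEEproof}

\section{Gaussian Multiple Access Channel}
\label{sec:gauss}

Let $Y=\sum_{j=1}^kc_jX_j+Z$ with $Z\sim\mathrm N(0,1)$, and let each sender have the power constraint $P>0$. We follow the usual convention for random coding with an input cost \cite{EGK}: a codeword that violates the constraint is replaced by the zero sequence, and this is counted as an error.

\begin{theorem}
Random homologous codes without shaping achieve every rate tuple such that
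\[
R_\Sc<\frac12\log\Bigl(1+P\sum_{j\in\Sc}c_j^2\Bigr)\quad\text{for every nonempty }\Sc\subseteq[1:k].
\]
\end{theorem}

Taking the closure gives the capacity region, which for $k=2$ is the region of \cite[Theorem~3]{SK}.

\begin{IEEEproof}
Let $X_1,\ldots,X_k$ be independent $\mathrm N(0,P)$ variables. As in \cite{SK}, we quantize by quantiles. Cut the real line into $3^s$ intervals of equal probability, and let $X_j^{(s)}$ be the conditional mean of $X_j$ given its interval. Then $X_j^{(s)}$ has a triadic pmf and second moment strictly below $P$, and $X_j^{(s)}\to X_j$ pointwise as $s\to\infty$.

For these inputs, $I_\Sc=h(V_s+Z)-h(Z)$, where $V_s=\sum_{j\in\Sc}c_jX_j^{(s)}$ and $h$ is differential entropy. Let $V=\sum_{j\in\Sc}c_jX_j$. By bounded convergence, the density $\rho_s$ of $V_s+Z$ converges pointwise to that of $V+Z$. Since $\rho_s\le1/\sqrt{2\pi}<1$, the function $-\rho_s\log\rho_s$ is nonnegative, and Fatou's lemma gives $\liminf_s h(V_s+Z)\ge h(V+Z)$. Hence \eqref{eq:region} holds for all sufficiently large $s$.

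Fix such an $s$. The proof of Theorem~\ref{thm:main} for triadic pmfs applies as written, with $p(y|\xv)$ read as a density. The symbols of each codeword are independent copies of $X_j^{(s)}$, so by the law of large numbers the probability that a transmitted codeword violates the power constraint also tends to zero.
\end{IEEEproof}

\section{Concluding Remarks}
\label{sec:conc}

For communicating messages over a MAC, the dependence caused by a common generator matrix can be overcome one symbol at a time, using only the dithers and a fixed quadratic map. The underlying codebooks remain cosets of nested linear codes. The map works by hiding their additive structure from the channel, whereas compute--forward gains from matching that structure to the channel. We therefore make no claim about simultaneous computation and communication as in \cite[Example~5]{SK}, for which shaping may still be valuable. It would be interesting to know whether partly linear and partly quadratic maps can replace shaping there as well.

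\section*{Appendix\\ One Field for the Whole Region}

The following refinement, mentioned in Remark~\ref{rem:field}, is not used in any proof above.

\begin{claim}
Fix a DM-MAC and triadic input pmfs. For all sufficiently large $r$, the code \eqref{eq:code} with the maps \eqref{eq:map} achieves every rate tuple in $\Rmac(\Xv)$.
\end{claim}

\begin{IEEEproof}
We keep the notation and the decoder of Theorem~\ref{thm:main}, but choose $r$ before $\e$. Put $I_\emptyset=0$. For $\Tc\subseteq\Sc$, the chain rule gives $I_\Sc-I_\Tc=I(X_{\Sc\setminus\Tc};Y|X_{\Sc^c})\ge0$. Let $r$ be so large that $(k+1)\delta$ is less than every nonzero difference of this form. Given a rate tuple in $\Rmac(\Xv)$, take $\e>0$ so small that $(k+1)\delta+\e$ has the same property and $R_\Sc+\e<I_\Sc$ for every nonempty $\Sc$. The transmitted tuple still passes with probability tending to one, and \eqref{eq:pass} still holds, since neither fact used $\delta\le\e$.

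For a competitor $\mv'$ that differs from $\mv$ exactly on $\Sc$, let $\Delta_j=[m_j'-m_j\;\;\Ob]$, and let $\Tc$ be the set of $j\in\Sc$ for which $\Delta_j$ is outside the span of the other differences. We show that the competitors with a given pair $(\Sc,\Tc)$ contribute a vanishing amount to the union bound.

First suppose that $R_j\ge\delta$ for some $j\in\Sc\setminus\Tc$. Given the other differences, $\Delta_j$ has at most $q^k$ possible values. There are thus at most $q^{2k}2^{n(R_\Sc-\delta)}$ such competitors, and \eqref{eq:pass} suffices.

Next suppose that there is no such $j$ and that $I_\Sc>I_\Tc$. Then $R_\Sc+\delta+\e\le I_\Tc+(k+1)\delta+\e<I_\Sc$, and \eqref{eq:pass} again suffices.

Finally suppose that $I_\Sc=I_\Tc$. Then $p(y|x_{\Tc^c})=p(y|x_{\Sc^c})$, so $\lambda_\Sc=\lambda_\Tc$. By the definition of $\Tc$, the shifts $t_j=\Delta_jg$, $j\in\Tc$, are jointly uniform and independent of the other shifts. Moreover, $g$ is independent of $(U_1,\ldots,U_k,Y)$. Hence $X_\Tc'$ has pmf $p(x_\Tc)$ and is independent of $(X_{\Tc^c}',Y)$, and \eqref{eq:ratio} gives $\E[\lambda_\Sc(\Xv',Y)]\le1$. Thus \eqref{eq:pass} holds with $0$ in place of $\delta$, which suffices because $R_\Sc+\e<I_\Sc$.
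\end{IEEEproof}

\begin{thebibliography}{16}

\bibitem{EGK}
A.~El~Gamal and Y.-H.~Kim, \emph{Network Information Theory}. Cambridge, U.K.: Cambridge University Press, 2011.

\bibitem{KM}
J.~K\"orner and K.~Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~2, pp.~219--221, 1979.

\bibitem{NG}
B.~Nazer and M.~Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, pp.~6463--6486, 2011.

\bibitem{Miyake}
S.~Miyake, ``Coding theorems for point-to-point communication systems using sparse matrix codes,'' Ph.D. dissertation, University of Tokyo, 2010.

\bibitem{PP}
A.~Padakandla and S.~S.~Pradhan, ``Achievable rate region based on coset codes for multiple access channel with states,'' arXiv:1301.5655, 2013.

\bibitem{Lim16}
S.~H.~Lim, C.~Feng, A.~Pastore, B.~Nazer, and M.~Gastpar, ``A joint typicality approach to algebraic network information theory,'' arXiv:1606.09548, 2016.

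\bibitem{Lim19}
S.~H.~Lim, C.~Feng, A.~Pastore, B.~Nazer, and M.~Gastpar, ``Towards an algebraic network information theory: Simultaneous joint typicality decoding,'' arXiv:1901.03274, 2019. Presented in part at the IEEE Int. Symp. Inf. Theory, 2017.

\bibitem{SLK}
P.~Sen, S.~H.~Lim, and Y.-H.~Kim, ``On the optimal achievable rates for linear computation with random homologous codes,'' arXiv:1805.03338, 2018.

\bibitem{Pastore}
A.~Pastore, S.~H.~Lim, C.~Feng, B.~Nazer, and M.~Gastpar, ``A unified discretization approach to compute--forward: From discrete to continuous inputs,'' arXiv:2110.00132, 2021.

\bibitem{SK}
P.~Sen and Y.-H.~Kim, ``Homologous codes for multiple access channels,'' arXiv:1801.07695, 2018.

\bibitem{Gallager}
R.~G.~Gallager, \emph{Information Theory and Reliable Communication}. New York: Wiley, 1968.

\bibitem{DO}
P.~Dembowski and T.~G.~Ostrom, ``Planes of order $n$ with collineation groups of order $n^2$,'' \emph{Math. Z.}, vol.~103, pp.~239--258, 1968.

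\bibitem{WC}
M.~N.~Wegman and J.~L.~Carter, ``New hash functions and their use in authentication and set equality,'' \emph{J. Comput. Syst. Sci.}, vol.~22, no.~3, pp.~265--279, 1981.

\bibitem{Han}
T.~S.~Han, \emph{Information-Spectrum Methods in Information Theory}. Berlin: Springer, 2003.

\bibitem{YCQ}
S.~Yang, Y.~Chen, and P.~Qiu, ``Linear-codes-based lossless joint source-channel coding for multiple-access channels,'' arXiv:cs/0611146, 2006.

\bibitem{LE}
Y.~Liu and M.~Effros, ``Finite-blocklength and error-exponent analyses for LDPC codes in point-to-point and multiple access communication,'' arXiv:2005.06428, 2020.

\end{thebibliography}

\end{document}
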